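\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Db}{\mathbf{D}^b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Yext}{Yext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Img}{Im}

\begin{document}
\title{HRS-tilting via stupid truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cB$ be the Happel-Reiten-Smal{\o} tilt of an abelian category $\cA$. Chen, Han and Zhou determined when the realization functor $\Db(\cB)\to\Db(\cA)$ is an equivalence. We give a short and self-contained proof of their theorem. It rests on one observation: a complex over $\cA$ has a stupid truncation with respect to $\cB$ as soon as its component of degree zero has one.
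\end{abstract}

\maketitle

\section{Introduction}

Let $\cA$ be an abelian category and $(\cT,\cF)$ a torsion pair in it. Happel, Reiten and Smal{\o} \cite{HRS} attach to these data a bounded $t$-structure $(\cD^{\leq 0},\cD^{\geq 0})$ on $\cD=\Db(\cA)$, whose heart $\cB$ is called the HRS-tilt. A triangle functor $G\colon\Db(\cB)\to\Db(\cA)$ extending the inclusion of $\cB$ is called a realization functor \cite{BBD}.

Classical tilting theory gives a derived equivalence when $\cT$ cogenerates or $\cF$ generates $\cA$; see \cite{HRS,BV,Noo,Chen}. For arbitrary torsion pairs one has the following theorem of Chen, Han and Zhou \cite[Theorem A]{CHZ}. Our purpose is to give a simpler proof of it.

\vskip 10pt

\noindent{\bf Theorem A.}\quad\emph{For any torsion pair $(\cT,\cF)$ in an abelian category $\cA$, with HRS-tilt $\cB$, and any realization functor $G\colon\Db(\cB)\to\Db(\cA)$, the following conditions are equivalent:
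\begin{enumerate}
\item $G$ is an equivalence;
\item the essential image of $G$ contains $\cA$;
\item for every $A\in\cA$ there is an exact sequence
\[0\longrightarrow F^0\longrightarrow F^1\longrightarrow A\longrightarrow T^0\longrightarrow T^1\longrightarrow 0,\]
with $F^0,F^1\in\cF$ and $T^0,T^1\in\cT$, which represents zero in the Yoneda group $\Yext^3_\cA(T^1,F^0)$.
\end{enumerate}}

\vskip 5pt

The proof in \cite{CHZ} tilts $\cB$ back to a heart $\cA'\subseteq\Db(\cB)$, shows that $G$ embeds $\cA'$ fully faithfully into $\cA$, and computes the image using the $3\times3$ lemma. It then tilts a third time and compares $G$ with two further realization functors. We know of no other proof in this generality. Recent applications \cite{Pav,HH2} quote this one.

We use no further tilts and no further functors. Instead we consider the class
\[\cS=\cD^{\geq 1}\ast\cD^{\leq 0}\]
of extensions in the order opposite to that of the $t$-structure axiom. Stupid truncation of complexes over $\cB$ shows that $\cS$ contains the essential image of $G$. Stupid truncation of complexes over $\cA$ shows, in one line, that $\cA\subseteq\cS$ implies $\cS=\cD$; see Proposition~\ref{prop:key}. This is the new step, and it replaces all the iterated tilting. Condition (3) is the inclusion $\cA\subseteq\cS$ written out, as one reads off from a mapping cone. What remains is the following general fact.

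\vskip 10pt

\noindent{\bf Theorem B.}\quad\emph{Let $(\cD^{\leq 0},\cD^{\geq 0})$ be a bounded $t$-structure with heart $\cB$ on a triangulated category $\cD$. A realization functor $\Db(\cB)\to\cD$ is an equivalence if and only if $\cD=\cD^{\geq 1}\ast\cD^{\leq 0}$.}

\vskip 5pt

We include a full proof of Theorem B, but do not claim it as new. It combines the effaceability criterion of \cite[Proposition 3.1.16]{BBD} with the relation between stupid filtrations and generation in degree one, which is studied by Positselski \cite[Appendix B]{Pos}. Our Lemma~\ref{lem:eff} is also close to the argument of \cite[Theorem 2.9]{CHZ} that a dense realization functor is an equivalence. Related criteria are found in \cite{SR,HH1} for hereditary algebras, in \cite{PV} for silting objects, and in \cite{LZ} under a bound on the global dimension.

Section 2 fixes the notation and proves Theorem B (= Theorem~\ref{thm:B}). Section 3 derives Theorem A (= Theorem~\ref{thm:A}) from two propositions, and recovers the additional equivalent condition of \cite[Theorem 3.4]{CHZ}. Section 4 contains two examples. The proofs assume only basic facts on derived categories and $t$-structures, and no result of \cite{CHZ}.

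\section{Preliminaries}

Subcategories are full and closed under isomorphisms, and $\Sigma$ denotes the translation functor of any triangulated category. For classes of objects $\mathcal X$ and $\mathcal Y$, the class $\mathcal X\ast\mathcal Y$ consists of all $Z$ admitting an exact triangle $X\to Z\to Y\to\Sigma X$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. We use the same notation for single objects. By the octahedral axiom, $\ast$ is associative \cite[Lemme 1.3.10]{BBD}.

\subsection{Complexes}

Let $Z$ be a bounded complex over an abelian category $\cA$. The \emph{stupid truncations} $\sigma^{\geq n}Z$ and $\sigma^{\leq n}Z$ keep the components of degree $\geq n$ and $\leq n$, respectively, and replace the others by zero. In $\Db(\cA)$ we have
\begin{equation}\label{eq:stupid}
Z\in(\sigma^{\geq n+1}Z)\ast(\sigma^{\leq n}Z).
\end{equation}

Let $\xi\colon 0\to Y\to E^{-1}\to E^0\to E^1\to X\to 0$ be exact in $\cA$, and let $E$ be the complex formed by the three middle terms, in degrees $-1,0,1$. Its canonical truncation triangle is
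\[\Sigma Y\longrightarrow E\stackrel{\pi}\longrightarrow\Sigma^{-1}X\stackrel{\delta}\longrightarrow\Sigma^2Y.\]
Recall the classical isomorphisms $\Yext^n_\cA(X,Y)\simeq\Hom_{\Db(\cA)}(X,\Sigma^nY)$; see \cite[III.3.2]{Ver}. For $n=3$, the class $[\xi]$ goes to $\pm\Sigma\delta$, since both are defined by the roof with apex $Y\to E^{-1}\to E^0\to E^1$. Therefore
\begin{equation}\label{eq:yoneda}
[\xi]=0\quad\Longleftrightarrow\quad\pi\text{ is a split epimorphism in }\Db(\cA),
\end{equation}
and in this case $E\simeq\Sigma^{-1}X\oplus\Sigma Y$.

\subsection{Realization functors}

Let $(\cD^{\leq 0},\cD^{\geq 0})$ be a bounded $t$-structure on a triangulated category $\cD$, with heart $\cB$ and cohomological functor $H^0_\cB\colon\cD\to\cB$; see \cite[1.3]{BBD}. The subcategories $\cD^{\leq n}=\Sigma^{-n}\cD^{\leq 0}$ and $\cD^{\geq n}=\Sigma^{-n}\cD^{\geq 0}$ are closed under extensions. Hence the class $\cS=\cD^{\geq 1}\ast\cD^{\leq 0}$ satisfies
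\begin{equation}\label{eq:absorb}
\cD^{\geq 1}\ast\cS\ast\cD^{\leq 0}\subseteq\cS.
\end{equation}

Let $G\colon\Db(\cB)\to\cD$ be a \emph{realization functor}, that is, a triangle functor which is the identity on $\cB$. Write $\Img G$ for its essential image. A bounded complex $Z$ over $\cB$ is an iterated extension of the objects $\Sigma^{-i}Z^i$. So $G(\sigma^{\geq 1}Z)\in\cD^{\geq 1}$ and $G(\sigma^{\leq 0}Z)\in\cD^{\leq 0}$, and \eqref{eq:stupid} gives
\begin{equation}\label{eq:image}
\Img G\subseteq\cS.
\end{equation}

\begin{lem}\label{lem:eff}
Assume that $\cS=\cD$. For every morphism $f\colon X\to\Sigma^nY$ with $X,Y\in\cB$ and $n\geq 1$, there is an epimorphism $p\colon P\to X$ in $\cB$ with $f\circ p=0$.
\end{lem}

\begin{proof}
Since $\cD=\Sigma\cS=\cD^{\geq 0}\ast\cD^{\leq -1}$, there are exact triangles
\[Z\stackrel{g}\longrightarrow X\stackrel{f}\longrightarrow\Sigma^nY\longrightarrow\Sigma Z
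\quad\text{and}\quad
P\stackrel{h}\longrightarrow Z\longrightarrow V\longrightarrow\Sigma P\]
with $P\in\cD^{\geq 0}$ and $V\in\cD^{\leq -1}$. Then $P\in\Sigma^{-1}V\ast\Sigma^{n-1}Y\ast X\subseteq\cD^{\leq 0}$, so $P\in\cB$. As $H^0_\cB(\Sigma^nY)=0=H^0_\cB(V)$, both $H^0_\cB(g)$ and $H^0_\cB(h)$ are epic. Take $p=g\circ h$.
\end{proof}

\begin{thm}\label{thm:B}
The functor $G$ is an equivalence if and only if $\cS=\cD$.
\end{thm}

\begin{proof}
Necessity follows from \eqref{eq:image}. Assume that $\cS=\cD$. We claim that $G$ induces a bijection
\[\Hom_{\Db(\cB)}(X,\Sigma^nY)\longrightarrow\Hom_\cD(X,G\Sigma^nY)\simeq\Hom_\cD(X,\Sigma^nY)\]
for all $X,Y\in\cB$ and $n\in\mathbb Z$. Both sides vanish for $n<0$, and the map is the identity for $n=0$.

Let $n\geq 1$ and put $W=\Sigma^nY\in\Db(\cB)$. An epimorphism $p\colon P\to X$ in $\cB$ with kernel $K$ gives an exact triangle $P\to X\to\Sigma K\to\Sigma P$ in $\Db(\cB)$. Applying $G$, we get a commutative diagram with exact rows.
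\[\xymatrix@C=1.2em{
\Hom(\Sigma P,W)\ar[r]\ar[d] & \Hom(\Sigma K,W)\ar[r]\ar[d] & \Hom(X,W)\ar[r]^-{p^*}\ar[d] & \Hom(P,W)\ar[d]\\
\Hom(G\Sigma P,GW)\ar[r] & \Hom(G\Sigma K,GW)\ar[r] & \Hom(X,GW)\ar[r]^-{p^*} & \Hom(P,GW)
}\]
By induction on $n$, the first two vertical maps are bijective. So $G$ maps the kernel of the upper $p^*$ bijectively onto the kernel of the lower one. Lemma~\ref{lem:eff} applies to $\cD$ by assumption, and to the canonical $t$-structure on $\Db(\cB)$ by \eqref{eq:stupid}. Thus each element of $\Hom(X,GW)$ lies in the lower kernel for some $p$, which gives surjectivity. Likewise each element of $\Hom(X,W)$ lies in the upper kernel for some $p$, which gives injectivity. The claim follows.

In both categories, every object is an iterated extension of shifts of objects of $\cB$. By the claim and the five lemma in each variable, $G$ is fully faithful. Then $\Img G$ is a triangulated subcategory containing $\cB$, so it equals $\cD$.
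\end{proof}

\section{HRS-tilting}

From now on $(\cT,\cF)$ is a torsion pair in an abelian category $\cA$: we have $\Hom_\cA(\cT,\cF)=0$, and each object has a subobject in $\cT$ with quotient in $\cF$. We equip $\cD=\Db(\cA)$ with the bounded $t$-structure of \cite[I.2]{HRS}, given by
\begin{align*}
\cD^{\leq 0}&=\{Z\mid H^0(Z)\in\cT\text{ and }H^i(Z)=0\text{ for }i>0\},\\
\cD^{\geq 1}&=\{Z\mid H^0(Z)\in\cF\text{ and }H^i(Z)=0\text{ for }i<0\}.
\end{align*}
Here $H^i$ is the usual cohomology. The heart $\cB$ consists of the complexes with $H^{-1}\in\cF$, $H^0\in\cT$ and no other cohomology. As before, $\cS=\cD^{\geq 1}\ast\cD^{\leq 0}$.

The first proposition is the key observation.

\begin{prop}\label{prop:key}
If $\cA\subseteq\cS$, then $\cS=\cD$.
\end{prop}

\begin{proof}
By \eqref{eq:stupid} and \eqref{eq:absorb}, every bounded complex $Z$ over $\cA$ satisfies
\[Z\in(\sigma^{\geq 1}Z)\ast Z^0\ast(\sigma^{\leq -1}Z)\subseteq\cD^{\geq 1}\ast\cS\ast\cD^{\leq 0}\subseteq\cS.\qedhere\]
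\end{proof}

The second proposition is a form of \cite[Proposition 3.2]{CHZ}, with a different proof. For third extension classes as obstructions to an exact sequence arising from a triangle, compare \cite{Nee,Sto}.

\begin{prop}\label{prop:seq}
An object $A\in\cA$ lies in $\cS$ if and only if there is an exact sequence
\begin{equation}\label{eq:seq}
0\longrightarrow F^0\longrightarrow F^1\longrightarrow A\longrightarrow T^0\longrightarrow T^1\longrightarrow 0
\end{equation}
with $F^i\in\cF$ and $T^i\in\cT$ whose class in $\Yext^3_\cA(T^1,F^0)$ is zero.
\end{prop}

\begin{proof}
Given such a sequence, let $E$ be the complex $F^1\to A\to T^0$ in degrees $-1,0,1$. By \eqref{eq:yoneda}, $E\simeq\Sigma^{-1}T^1\oplus\Sigma F^0\in\cS$. Stupid truncation gives exact triangles
\[F^1\to A\to\sigma^{\leq 0}E\to\Sigma F^1\quad\text{and}\quad E\to\sigma^{\leq 0}E\to T^0\to\Sigma E.\]
Hence $A\in F^1\ast E\ast T^0\subseteq\cS$ by \eqref{eq:absorb}.

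Conversely, take an exact triangle $U\to A\stackrel{u}\to V\to\Sigma U$ with $U\in\cD^{\geq 1}$ and $V\in\cD^{\leq 0}$. Then $V\in A\ast\Sigma U\subseteq\cD^{\geq 0}$, so $V\in\cB$. Write $u$ as a chain map $A\to V'$ followed by the inverse of a quasi-isomorphism $V\to V'$, and replace $V$ by the canonical truncation $\tau^{\geq -1}\tau^{\leq 0}V'$. We may thus assume that $V$ is a two-term complex $d\colon V^{-1}\to V^0$ and that $u$ is a morphism $A\to V^0$ in $\cA$. Then $\Sigma U$ is isomorphic to the mapping cone $(u,d)\colon A\oplus V^{-1}\to V^0$. Put
\[F^0=\Ker d,\quad F^1=\Ker(u,d),\quad T^0=\Coker d,\quad T^1=\Coker(u,d).\]
We have $F^0\in\cF$ and $T^0\in\cT$ because $V\in\cB$. Moreover, $F^1\simeq H^0(U)\in\cF$, and $T^1\in\cT$ as a quotient of $T^0$. Consider the commutative diagram
\[\xymatrix@C=1.9em{
& 0\ar[r] & F^1\ar[r]\ar@{=}[d] & A\oplus V^{-1}\ar[r]^-{(u,d)}\ar[d] & V^0\ar[r]\ar[d] & T^1\ar[r]\ar@{=}[d] & 0\\
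0\ar[r] & F^0\ar[r] & F^1\ar[r] & A\ar[r] & T^0\ar[r] & T^1\ar[r] & 0
}\]
whose vertical arrows are the projections. The upper row is exact by definition, and the lower row is the exact cohomology sequence of the mapping cone.

Let $E'$ be the complex $F^1\to A\oplus V^{-1}\to V^0$ and $E$ the complex $F^1\to A\to T^0$. By exactness of the upper row, the composite $E'\to E\stackrel{\pi}\to\Sigma^{-1}T^1$ is a quasi-isomorphism. So $\pi$ splits in $\cD$, and the lower row has class zero by \eqref{eq:yoneda}.
\end{proof}

Theorem A now follows.

\begin{thm}\label{thm:A}
For a realization functor $G\colon\Db(\cB)\to\Db(\cA)$, the following conditions are equivalent:
\begin{enumerate}
\item $G$ is an equivalence;
\item $\cA\subseteq\Img G$;
\item every $A\in\cA$ admits an exact sequence \eqref{eq:seq} with $F^i\in\cF$, $T^i\in\cT$ and zero class in $\Yext^3_\cA(T^1,F^0)$;
\item $\cA\subseteq\cS$.
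\end{enumerate}
\end{thm}

\begin{proof}
``(1) $\Rightarrow$ (2)'' is clear, and ``(2) $\Rightarrow$ (4)'' is \eqref{eq:image}. For ``(4) $\Rightarrow$ (1)'', apply Proposition~\ref{prop:key} and then Theorem~\ref{thm:B}. Finally, ``(3) $\Leftrightarrow$ (4)'' is Proposition~\ref{prop:seq}.
\end{proof}

One more equivalent condition appears in \cite[Theorem 3.4]{CHZ}. For $X,Y\in\cB$, the canonical map
\[\theta^2\colon\Yext^2_\cB(X,Y)\longrightarrow\Hom_\cD(X,\Sigma^2Y)\]
sends the splice of two short exact sequences in $\cB$ to the composite $X\to\Sigma C\to\Sigma^2Y$ of their connecting morphisms, where $C\in\cB$ is their common end term.

\begin{cor}
The functor $G$ is an equivalence if and only if $\theta^2$ is bijective for all $X,Y\in\cB$.
\end{cor}

\begin{proof}
The connecting morphism of a short exact sequence in a heart is unique, so $G$ preserves it. Hence $\theta^2$ is the isomorphism $\Yext^2_\cB(X,Y)\simeq\Hom_{\Db(\cB)}(X,\Sigma^2Y)$ followed by $G$. This proves necessity.

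Conversely, let $A\in\cA$, and take an exact triangle $T\to A\to F\stackrel{w}\to\Sigma T$ with $T\in\cT$ and $F\in\cF$. Since $\Sigma F,T\in\cB$ and $\Sigma w$ is in the image of $\theta^2$, the morphism $w$ factors as $F\stackrel{a}\to C\stackrel{b}\to\Sigma T$ with $C\in\cB$. The octahedral axiom gives
\[A\in\Sigma^{-1}\Cone(a)\ast\Sigma^{-1}\Cone(b)\subseteq(\Sigma^{-1}C\ast F)\ast(T\ast C)\subseteq\cS,\]
and Theorem~\ref{thm:A} applies.
\end{proof}

\begin{rem}
The full faithfulness of $\cA'\to\cA$ for an arbitrary torsion pair \cite[Proposition 3.1]{CHZ} is of independent interest; see \cite{HH2}. It is neither used nor reproved here.
\end{rem}

\section{Examples}

In the classical cases, condition (4) of Theorem~\ref{thm:A} can be checked directly, so that Proposition~\ref{prop:seq} is not needed.

\begin{exm}
If $\cT$ cogenerates $\cA$, then $\cA\subseteq\Sigma^{-1}\cT\ast\cT$. If $\cF$ generates $\cA$, then $\cA\subseteq\cF\ast\Sigma\cF$. If the torsion pair splits, then $\cA\subseteq\cF\ast\cT$. All three classes lie in $\cS$, so $G$ is an equivalence in each case. This recovers the tilting theorem of \cite{HRS} and the splitting case of \cite{CHZ}.
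\end{exm}

The proof of Proposition~\ref{prop:key} is not limited to a single tilt.

\begin{exm}
Let $m\geq 1$, and let $(\cD^{\leq 0},\cD^{\geq 0})$ be any bounded $t$-structure on $\cD=\Db(\cA)$ satisfying
\[\Db(\cA)^{\leq -m}\subseteq\cD^{\leq 0}\subseteq\Db(\cA)^{\leq 0},\]
where the outer terms refer to the canonical $t$-structure. For every bounded complex $Z$ we have $\sigma^{\geq 1}Z\in\cD^{\geq 1}$ and $\sigma^{\leq -m}Z\in\cD^{\leq 0}$. By \eqref{eq:stupid} and \eqref{eq:absorb}, $Z$ lies in $\cS$ whenever $\sigma^{\geq 1-m}\sigma^{\leq 0}Z$ does. In view of \eqref{eq:image} and Theorem~\ref{thm:B}, a realization functor is therefore an equivalence if and only if its essential image contains all complexes concentrated in degrees $1-m,\dots,0$. The case $m=1$ is the equivalence of (1) and (2) in Theorem A.
\end{exm}

\begin{thebibliography}{99}

\bibitem{BBD} {\sc A.A. Beilinson, J. Bernstein and P. Deligne}, Faisceaux pervers, Ast\'erisque {\bf 100}, Soc. Math. France, 1982.

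\bibitem{BV} {\sc A. Bondal and M. Van den Bergh}, {\em Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. {\bf 3} (2003), 1--36.

\bibitem{Chen} {\sc X.W. Chen}, {\em A short proof of HRS-tilting}, Proc. Amer. Math. Soc. {\bf 138} (2010), 455--459.

\bibitem{CHZ} {\sc X.W. Chen, Z. Han and Y. Zhou}, {\em Derived equivalences via HRS-tilting}, Adv. Math. {\bf 354} (2019), 106749; arXiv:1804.05629.

\bibitem{HH1} {\sc Z. Han and P. He}, {\em Serre functor and torsion pairs}, arXiv:2403.07252.

\bibitem{HH2} {\sc Z. Han and P. He}, {\em Ideal filtrations and stabilization in alternating HRS tilting}, arXiv:2610.14914.

\bibitem{HRS} {\sc D. Happel, I. Reiten and S.O. Smal{\o}}, Tilting in abelian categories and quasitilted algebras, Mem. Amer. Math. Soc. {\bf 120} (1996), no. 575.

\bibitem{LZ} {\sc B. Le and B. Zhu}, {\em Local equivalences between triangulated categories}, arXiv:2612.34023.

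\bibitem{Nee} {\sc A. Neeman}, {\em Long exact sequences coming from triangles}, in: Proceedings of the 39th Symposium on Ring Theory and Representation Theory, 2007.

\bibitem{Noo} {\sc B. Noohi}, {\em Explicit HRS-tilting}, J. Noncommut. Geom. {\bf 3} (2009), 223--259.

\bibitem{Pav} {\sc S. Pavon}, {\em Detecting derived equivalences with the CHZ criterion}, arXiv:2509.12983.

\bibitem{Pos} {\sc L. Positselski}, {\em Mixed Artin-Tate motives with finite coefficients}, Mosc. Math. J. {\bf 11} (2011), 317--402; arXiv:1006.4343.

\bibitem{PV} {\sc C. Psaroudakis and J. Vit\'oria}, {\em Realisation functors in tilting theory}, Math. Z. {\bf 288} (2018), 965--1028.

\bibitem{SR} {\sc D. Stanley and A.C. van Roosmalen}, {\em Derived equivalences for hereditary Artin algebras}, Adv. Math. {\bf 303} (2016), 415--463.

\bibitem{Sto} {\sc J. \v{S}\v{t}ov\'{\i}\v{c}ek}, {\em A characterization of long exact sequences coming from the snake lemma}, preprint, 2009.

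\bibitem{Ver} {\sc J.L. Verdier}, Des cat\'egories d\'eriv\'ees des cat\'egories ab\'eliennes, Ast\'erisque {\bf 239}, Soc. Math. France, 1996.

\end{thebibliography}

\end{document}
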